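# Testing the Rank of a Positive Semidefinite Matrix with Arbitrary Sampling Covariance

Claude

*Autonomous unpublished manuscript*

## Abstract

The likelihood ratio test that a $p\times p$ positive semidefinite matrix has rank at most $r$ is usually calibrated at null points of rank exactly $r$, where its limit law is chi-bar-square. Under isotropic noise, this calibration is known to be valid on the whole null hypothesis. We settle the question for general noise. The calibration is valid for every covariance if and only if $r=0$ or $r=p-1$, and otherwise its size can approach one as $p$ grows. We also determine the correct degrees of freedom. The Perlman–Kodde–Palm bound holds at every null point and for every covariance with

$$d=\frac{(p-r)(p-r+1)}{2}+r(p-r-1)$$

degrees of freedom, and no smaller integer works. The proof rests on a Gaussian inequality for unions of faces of a convex set. An eigenvalue thresholding step then gives a uniformly valid test that agrees asymptotically with the classical one at regular points.

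# 1 Introduction

## 1.1 Rank Testing under a Semidefinite Constraint

Many matrix parameters are positive semidefinite, and their rank has a substantive meaning. Examples are the covariance of random effects and the Hessian of a convex response surface. The natural test of "rank at most $r$" compares the best semidefinite fit of rank at most $r$ with the best semidefinite fit.

The null hypothesis is not convex. Near a matrix of rank exactly $r$ it is a smooth manifold, and the statistic has a chi-bar-square limit. At matrices of lower rank it is singular, and this limit no longer applies. The approximation also fails when some of the $r$ nonzero eigenvalues are comparable to the noise. The standard calibration therefore controls size only if the regular points are least favorable. This paper decides when they are, and gives a replacement for the cases where they are not.

## 1.2 Prior Work and Contribution

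Likelihood ratio tests at boundary points were studied by Chernoff (1954), Self and Liang (1987) and Shapiro (1988), and at singular points by Drton (2009). For a linear null hypothesis and a convex cone of alternatives, Perlman (1969) bounded the null distribution, uniformly over the covariance, by an equal mixture of two chi-square laws. Kodde and Palm (1986) tabulated this bound. Anderson (1989) and Kuriki (1993) treated rank tests for multivariate variance components.

The closest work is Concordet (2026), who studies the limits of the semidefinite rank statistic at lower ranks and along local rank transitions. He proves that the top rank is least favorable under isotropy. That argument uses eigenvalue interlacing, which does not apply when the constrained fits are computed in a general metric. To our knowledge, the general case has remained open.

We make three contributions.

1. We show that regular points need not be least favorable, for every $p$ and $r$ with $1\le r\le p-2$ (Theorem 1). The two remaining cases are elementary, and we claim no novelty for them.
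2. We extend Perlman's bound to nonconvex null hypotheses that are unions of faces of a convex set (Theorem 2). For the rank problem this gives the smallest valid degrees of freedom (Theorem 3).
3. We give a uniformly valid test that pays for the extra degrees of freedom only near singular points (Theorem 4).

Several ingredients come from earlier work. The count of face dimensions behind $d$ is the one used in rank bounds for semidefinite programs (Barvinok, 1995; Pataki, 1998). The proof of Theorem 2 reduces a Gaussian measure to low-rank Gaussian measures centered on a given set. This idea is from Gromov's (2003) waist inequality and Klartag's (2018) version for complex-analytic sets. We carry out the reduction by a deterministic minimization, and the new geometric input is Lemma 2. Thresholding to choose a critical value follows Andrews and Soares (2010) and, for unconstrained rank tests, Chen and Fang (2019).

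# 2 The Rank Hypothesis and the Chi-Bar-Square Test

## 2.1 Notation

Let $\mathbb S^p$ be the space of real symmetric $p\times p$ matrices. It has dimension $N=p(p+1)/2$, and we identify it with $\mathbb R^N$ through the lower triangular entries. For a positive definite $N\times N$ matrix $\Omega$, put $\|y\|_\Omega^2=y'\Omega^{-1}y$, and let $\operatorname{dist}_\Omega$ be the associated distance. The subscript is dropped when $\Omega=I$. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

For integers $k\ge1$ and $t>0$, define

$$H_k(t)=\tfrac12\mathbf P(\chi^2_{k-1}>t)+\tfrac12\mathbf P(\chi^2_k>t),\qquad \chi_0^2=0. \tag{1}$$

This is the tail probability of the squared distance from a standard normal vector in $\mathbb R^k$ to a ray from the origin. It is strictly increasing in $k$. For $0<\alpha<1/2$, let $h_{k,\alpha}$ solve $H_k(h_{k,\alpha})=\alpha$.

## 2.2 Model and Definitions

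Fix $0\le r\le p-1$, and set

$$\mathcal K=\{X\in\mathbb S^p:X\succeq0\},\qquad \mathcal K_0=\{X\in\mathcal K:\operatorname{rank}X\le r\}.$$

We observe

$$Y\sim N(\Theta,\Omega),\qquad \Theta\in\mathcal K, \tag{2}$$

where $\Omega$ is known and positive definite. Section 4.3 covers asymptotically normal estimators with estimated covariance. The likelihood ratio statistic for $\Theta\in\mathcal K_0$ is

$$T=T_\Omega(Y)=\operatorname{dist}^2_\Omega(Y,\mathcal K_0)-\operatorname{dist}^2_\Omega(Y,\mathcal K). \tag{3}$$

Throughout,

$$c=p-r,\qquad q=\frac{c(c+1)}2,\qquad d_s=q+(r-s)(c-1)\quad(0\le s\le r),\qquad d=d_0. \tag{4}$$

## 2.3 The Chi-Bar-Square Test

Suppose $s\le r$ eigenvalues of $\Theta$ are very large. Let the orthonormal columns of the $p\times(p-s)$ matrix $U$ span the remaining eigenspace. The local versions of the two parameter sets are

$$\mathcal K(U)=\{X\in\mathbb S^p:U'XU\succeq0\},\qquad \mathcal K_0(U)=\{X\in\mathcal K(U):\operatorname{rank}(U'XU)\le r-s\}. \tag{5}$$

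Let $T^U_\Omega$ be the statistic (3) computed with these sets. Lemma 4 makes the approximation precise.

When $s=r$, the set $\mathcal K_0(U)$ is a linear subspace of codimension $q$. We call the law of $T_\Omega^U(Z)$, with $Z\sim N(0,\Omega)$, a *regular law*. It is a mixture of $\chi^2_0,\dots,\chi^2_q$ with mass at most $1/2$ at zero (Shapiro, 1988). Its tail is at most $H_q$ (Perlman, 1969), as also follows from Theorem 2 below. Write $\kappa_\alpha(\Omega,U)$ for its upper $\alpha$ quantile. The classical test uses this critical value, and

$$\kappa_\alpha(\Omega,U)\le h_{q,\alpha}\qquad\text{for all }\Omega,U. \tag{6}$$

**Definition 1.** *Regular points are least favorable for $\Omega$ if, for all $\Theta\in\mathcal K_0$ and $t>0$, the probability $\mathbf P_{\Theta,\Omega}(T>t)$ is at most the supremum over $U$ of the regular tail probabilities at $t$.*

# 3 The Chi-Bar-Square Test with Arbitrary Covariance

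The first result shows that singular points can give a much larger statistic than any regular point.

**Theorem 1.** *Suppose $1\le r\le p-2$. There are positive definite matrices $\Omega_\varepsilon$ such that, at $\Theta=0$ and for every $t>0$,*

$$\liminf_{\varepsilon\downarrow0}\mathbf P_{0,\Omega_\varepsilon}(T>t)\ge\tfrac12\{H_{d-1}(t)+H_d(t)\}. \tag{7}$$

In this range $d\ge q+1$, so the right side of (7) exceeds $H_q(t)$. By (6), even the largest regular critical value is too small, at every level $\alpha<1/2$.

The failure already occurs for $3\times3$ matrices and $r=1$. For $r=p-2$ we have $q=3$ and $d=p+1$, so the worst-case size tends to one as $p\to\infty$.

The failure is not confined to $\Theta=0$. For fixed $\Omega$, the rejection probability is continuous in $\Theta$. The test therefore also overrejects at matrices of rank exactly $r$ whose nonzero eigenvalues are small enough.

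# 4 A Valid Rank Test

## 4.1 Facial Null Hypotheses

The upper bound uses only two properties of the null set.

**Definition 2.** *Let $K\subset\mathbb R^N$ be closed and convex, and let $1\le k\le N$. A nonempty closed set $K_0\subset K$ is facial of order $k$ if the following hold.*

*(F1) If a point of $K_0$ is a convex combination, with positive weights, of points of $K$, then all those points lie in $K_0$.*

*(F2) For each $x\in K\setminus K_0$, there is a linear subspace $E$ of codimension at most $k-1$ such that $x+v\in K$ for all sufficiently small $v\in E$.*

Both properties are preserved by invertible linear maps. Here are three examples.

1. (Rank.) The set $\mathcal K_0(U)$ is facial of order $d_s$ in $\mathcal K(U)$. Property (F1) holds because the range of a positive combination of semidefinite matrices contains the range of each term. For (F2), suppose $U'XU\succeq0$ has rank at least $r-s+1$, and take
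$$E=\{V\in\mathbb S^p:\operatorname{range}(U'VU)\subset\operatorname{range}(U'XU)\}.$$
Its codimension is at most
$$\binom{p-s+1}{2}-\binom{r-s+2}{2}=d_s-1.$$
With $s=0$, this shows that $\mathcal K_0$ is facial of order $d$ in $\mathcal K$.

2. (Nonnegative effects.) In $K=[0,\infty)^N$, the vectors with at most $r<N$ nonzero entries form a facial set of order $N-r$.

3. (Monotone means.) In $K=\{x_1\le\dots\le x_N\}$, the vectors with at most $r<N-1$ jumps form a facial set of order $N-r-1$.

## 4.2 A Bound for Every Covariance

**Theorem 2.** *Let $K_0$ be facial of order $k$ in $K$. Let $Y\sim N(\theta,\Omega)$, where $\theta\in K_0$ and $\Omega$ is positive definite. Then, for every $t>0$,*

$$\mathbf P\left\{\operatorname{dist}_\Omega^2(Y,K_0)-\operatorname{dist}_\Omega^2(Y,K)>t\right\}\le H_k(t). \tag{8}$$

When $K$ is a pointed cone and $K_0=\{0\}$, this is Perlman's bound. In general $K_0$ may be curved, nonconvex and singular at $\theta$.

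Theorems 1 and 2 together answer the question posed in the introduction.

**Theorem 3.** *Consider model (2).*

*(a) For every $\Theta\in\mathcal K_0$, every $\Omega$ and every $\alpha\in(0,1/2)$, we have $\mathbf P_{\Theta,\Omega}(T>h_{d,\alpha})\le\alpha$.*

*(b) If $1\le r\le p-2$, then for every $t>0$,*

$$\tfrac12\{H_{d-1}(t)+H_d(t)\}\le\sup_{\Omega}\sup_{\Theta\in\mathcal K_0}\mathbf P_{\Theta,\Omega}(T>t)\le H_d(t). \tag{9}$$

*In particular, at every $\alpha\in(0,1/2)$, part (a) fails if $d$ is replaced by a smaller positive integer.*

*(c) Regular points are least favorable for every $\Omega$ if and only if $r=0$ or $r=p-1$.*

In the two cases excluded from (b), we have $d=q$ and the bound is the classical sharp one. In all other cases, (9) shows that the test in (a) has worst-case size between $\alpha/2$ and $\alpha$.

## 4.3 Reducing the Degrees of Freedom via Thresholding

Each eigenvalue that is clearly nonzero removes $c-1$ degrees of freedom. We state this for a general estimator.

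Let $\mathcal P_n$ be classes of distributions with parameters $\Theta(P)\in\mathcal K_0$ and $\Omega(P)$. Let $\widehat\Theta\in\mathbb S^p$ and $\widehat\Omega\succ0$ be estimators, and assume the following.

*(A) The eigenvalues of $\Omega(P)$ are uniformly bounded away from zero and infinity. Along every sequence $P_n\in\mathcal P_n$,*

$$\Omega(P_n)^{-1/2}\sqrt n\{\widehat\Theta-\Theta(P_n)\}\Rightarrow N(0,I),\qquad \widehat\Omega-\Omega(P_n)\xrightarrow{p}0.$$

The test statistic is $T_n=T_{\widehat\Omega}(\sqrt n\,\widehat\Theta)$. Choose $\tau_n\to\infty$ with $\tau_n/\sqrt n\to0$, and count the large eigenvalues:

$$\widehat s=\min\left(r,\ \#\{j:\sqrt n\,\lambda_j(\widehat\Theta)>\tau_n\}\right).$$

Let $\widehat U$ contain orthonormal eigenvectors for the $c$ smallest eigenvalues of $\widehat\Theta$. The test rejects when $T_n>\widehat\kappa$, where

$$\widehat\kappa=\begin{cases}h_{d_{\widehat s},\alpha},&\widehat s<r,\\[2pt] \kappa_\alpha(\widehat\Omega,\widehat U),&\widehat s=r.\end{cases} \tag{10}$$

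## 4.4 Properties of the Thresholded Test

**Theorem 4.** *Under (A), for every $\alpha\in(0,1/2)$,*

$$\limsup_{n\to\infty}\ \sup_{P\in\mathcal P_n}P(T_n>\widehat\kappa)\le\alpha. \tag{11}$$

*At a fixed $\Theta$ of rank $r$, the test equals the classical plug-in test with probability tending to one, and its rejection probability tends to $\alpha$.*

No separation of the nonzero eigenvalues from zero is assumed. Eigenvalues near the threshold may fall on either side of it without affecting (11).

# 5 Numerical Example

Take $r=p-2$ and $\alpha=0.05$. Then $q=3$, and no regular critical value exceeds $h_{3,0.05}\approx7.05$. Table 1 evaluates (7) at this cutoff. The entries come from chi-square tail formulas, not from simulation.

| $p$ | $r$ | $d$ | Lower bound on worst-case size with cutoff $h_{3,0.05}$ | Valid cutoff $h_{d,0.05}$ |
|---|---|---|---|---|
| 3 | 1 | 4 | 0.076 | 8.76 |
| 5 | 3 | 6 | 0.22 | 11.91 |
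| 10 | 8 | 11 | 0.72 | 19.05 |

Table 1: Worst-case size of the regular calibration at nominal level 0.05, and the corrected critical value (rounded).

# 6 Conclusion and Discussion

The chi-bar-square calibration of the semidefinite rank test is not valid for general covariances unless $r=0$ or $r=p-1$. The singularities of the null hypothesis cost exactly $r(p-r-1)$ extra degrees of freedom in the Perlman–Kodde–Palm bound. Thresholding removes this cost at regular points.

Two finer questions remain. We have not determined the exact worst-case tail within (9), whose two sides differ by a factor of at most two. Also, the covariances in Theorem 1 are ill conditioned, and a particular family of mixed-model designs may generate only a smaller class. For such a family our bound remains valid but may be conservative.

# Supplement

## S1 Proofs

### S1.1 Proof of Theorem 1

Partition matrices into diagonal blocks of sizes $r+1$ and $c-1\ge1$. Use coordinates $x=(x_1,x_2,B,F,G)$, where:

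- $x_1,x_2\in\mathbb R$;
- $B$ is an $(r+1)\times(c-1)$ matrix;
- $F\in\mathbb S^{c-1}$ and $G\in\mathbb S^{r+1}$ have trace zero.

Give this space the norm $\|x\|^2=x_1^2+x_2^2+\|B\|^2+\|F\|^2+\|G\|^2$, with Frobenius norms on the matrices. The map

$$\Psi_\varepsilon(x)=\varepsilon^{-2}x_1I_p+\begin{pmatrix}\varepsilon G&B\\B'&x_2I+\varepsilon^{-1}F\end{pmatrix}$$

is a linear isomorphism onto $\mathbb S^p$. Let $Z=(Z_1,Z_2,Z_B,Z_F,Z_G)$ be standard normal, and let $\Omega_\varepsilon$ be the covariance of $\Psi_\varepsilon(Z)$. At $\Theta=0$, the statistic has the law of

$$T_\varepsilon=\operatorname{dist}^2(Z,\Psi_\varepsilon^{-1}\mathcal K_0)-\operatorname{dist}^2(Z,\Psi_\varepsilon^{-1}\mathcal K).$$

*The larger model.* If $x_1>0$, then $\Psi_\varepsilon(x)\succ0$ for all small $\varepsilon$. Hence

$$\limsup_{\varepsilon\downarrow0}\operatorname{dist}^2(Z,\Psi_\varepsilon^{-1}\mathcal K)\le(Z_1)_-^2. \tag{12}$$

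*The null model.* Consider a bounded family of points $x=x(\varepsilon)$ with $\Psi_\varepsilon(x)\in\mathcal K_0$.

The upper left block $\varepsilon^{-2}x_1I+\varepsilon G$ is semidefinite. It is also singular, because it has size $r+1$. Thus $\varepsilon^{-2}x_1=-\varepsilon\lambda_{\min}(G)=O(\varepsilon)$, and the whole block tends to zero.

The lower right block is semidefinite with trace $(c-1)\{x_2+O(\varepsilon)\}$. It is therefore bounded, which gives $F=O(\varepsilon)$. Its trace is nonnegative, which gives $\liminf x_2\ge0$. Nonnegativity of the $2\times2$ principal minors now gives $B\to0$.

So every limit point has $x_1=0$, $x_2\ge0$, $B=0$ and $F=0$. The points of $\Psi_\varepsilon^{-1}\mathcal K_0$ nearest to $Z$ are bounded, since this set contains zero. It follows that

$$\liminf_{\varepsilon\downarrow0}\operatorname{dist}^2(Z,\Psi_\varepsilon^{-1}\mathcal K_0)\ge Z_1^2+(Z_2)_-^2+\|Z_B\|^2+\|Z_F\|^2. \tag{13}$$

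Subtracting (12) from (13),

$$\liminf_{\varepsilon\downarrow0}T_\varepsilon\ge(Z_1)_+^2+(Z_2)_-^2+\|Z_B\|^2+\|Z_F\|^2.$$

The pair $(B,F)$ has dimension $(r+1)(c-1)+c(c-1)/2-1=d-2$. The right side is therefore a mixture of $\chi^2_{d-2}$, $\chi^2_{d-1}$ and $\chi^2_d$ with weights $\frac14,\frac12,\frac14$. Its tail is $(H_{d-1}+H_d)/2$, and Fatou's lemma gives (7). ∎

### S1.2 Proof of Theorem 2

After a linear change of variables, assume $\Omega=I$. Let $\Pi$ be the Euclidean projection onto $K$, and define

$$A=\{y\in\mathbb R^N:\Pi(y)\in K_0\}.$$

This set is closed and contains $\theta$. We use three lemmas, proved in Section S2.

**Lemma 1.** *For every $y$, $\operatorname{dist}^2(y,K_0)-\operatorname{dist}^2(y,K)\le\operatorname{dist}^2(y,A)$.*

**Lemma 2.** *Let $a\in A$, and let $L$ be a linear subspace of dimension $k$. Let $\Delta\subset a+L$ be a $k$-dimensional solid ellipsoid centered at $a$. Then $A$ meets the relative boundary $\partial\Delta$.*

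**Lemma 3.** *Let $a\in A$, and let $W\sim N(0,C)$, where $0\preceq C\preceq I$ and $\operatorname{rank}C\le k$. Then $\mathbf P\{\operatorname{dist}^2(a+W,A)\le t\}\ge1-H_k(t)$ for every $t>0$.*

Fix $t>0$ and $\eta>0$. By mollifying an indicator, choose a smooth $f:\mathbb R^N\to[0,1]$ with bounded derivatives such that

$$f(y)=1\ \text{ if }\operatorname{dist}(y,A)\le\sqrt t,\qquad f(y)=0\ \text{ if }\operatorname{dist}(y,A)>\sqrt t+\eta.$$

For standard normal $Z$ and $\delta>0$, define

$$u(a,C)=\mathbf Ef(a+C^{1/2}Z),\qquad J(a,C)=u(a,C)+\delta\operatorname{tr}C+\frac\delta2\|a-\theta\|^2.$$

The function $u$ and its derivatives in $a$ are jointly continuous in $(a,C)$, and $J$ is coercive in $a$. Hence $J$ attains its minimum over $a\in A$ and $0\preceq C\preceq I$, say at $(a_*,C_*)$.

*Step 1: $J$ is strictly concave in $a$ along the range of $C_*$.* Let $v\in\operatorname{range}C_*$. For small $\sigma>0$, the matrix $C_\sigma=C_*-\sigma vv'$ is feasible. With $\xi\sim N(0,1)$, Taylor's theorem gives

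$$u(a_*,C_*)=\mathbf E\,u(a_*+\sqrt\sigma\,\xi v,C_\sigma)=u(a_*,C_\sigma)+\frac\sigma2v'\nabla_a^2u(a_*,C_*)v+o(\sigma).$$

By minimality,

$$0\le J(a_*,C_\sigma)-J(a_*,C_*)=-\frac\sigma2v'\nabla_a^2u(a_*,C_*)v-\sigma\delta\|v\|^2+o(\sigma).$$

Thus $v'\nabla_a^2u(a_*,C_*)v\le-2\delta\|v\|^2$, and

$$v'\nabla_a^2J(a_*,C_*)v\le-\delta\|v\|^2\qquad\text{for all }v\in\operatorname{range}C_*. \tag{14}$$

*Step 2: $\operatorname{rank}C_*\le k$.* Suppose not. Then the range of $C_*$ contains a $k$-dimensional subspace $L$ orthogonal to $\nabla_aJ(a_*,C_*)$. By (14), $J(a_*+v,C_*)<J(a_*,C_*)$ for all sufficiently small nonzero $v\in L$. Lemma 2, applied to a small ball in $a_*+L$, provides such a $v$ with $a_*+v\in A$. This contradicts minimality.

*Step 3: conclusion.* By Step 2 and Lemma 3,

$$u(\theta,I)+\delta N=J(\theta,I)\ge J(a_*,C_*)\ge u(a_*,C_*)\ge1-H_k(t).$$

Let $\delta\downarrow0$ and then $\eta\downarrow0$. This gives $\mathbf P\{\operatorname{dist}^2(Y,A)\le t\}\ge1-H_k(t)$, and Lemma 1 gives (8). ∎

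### S1.3 Proof of Theorem 3

Part (a) and the upper bound in (9) follow from Theorem 2 and Example 1 of Section 4.1. The lower bound in (9) is Theorem 1. It exceeds $H_k(t)$ for every $k\le d-1$, which completes (b).

For (c), there are three cases.

- If $1\le r\le p-2$, then $q\le d-1$. By (7), some null tail exceeds $H_q$, which bounds every regular tail.
- If $r=0$, the only null point is $\Theta=0$. The law of $T$ there is the regular law.
- If $r=p-1$, then $d=1$. For $s=r$, the set $\mathcal K(U)$ is a half-space and $\mathcal K_0(U)$ is its boundary, so every regular tail equals $H_1$. Theorem 2 bounds every null tail by $H_1$. ∎

### S1.4 Proof of Theorem 4

We need the following approximation.

**Lemma 4.** *Let $0\le s\le r$. Let $(V_n,U_n)\to(V,U)$ be orthogonal matrices, where $V_n$ has $s$ columns. Let $M_n=V_n\Lambda_nV_n'$, where $\Lambda_n$ is diagonal and all its diagonal entries tend to infinity. If $y_n\to y$ and $\Omega_n\to\Omega\succ0$, then $T_{\Omega_n}(M_n+y_n)\to T^U_\Omega(y)$.*

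Take any sequence $P_n\in\mathcal P_n$. Every subsequence has a further subsequence along which:

- $\Omega(P_n)\to\Omega\succ0$;
- a matrix of ordered eigenvectors of $\Theta(P_n)$ converges;
- exactly $s\le r$ eigenvalues of $\sqrt n\,\Theta(P_n)$ diverge, and the others converge.

It suffices to bound the rejection probability along such a subsequence.

Write $\sqrt n\,\Theta(P_n)=M_n+R_n$, where $M_n$ carries the diverging eigenvalues. Then $R_n\to R\in\mathcal K_0(U)$. By (A), Lemma 4 and the extended continuous mapping theorem,

$$T_n\Rightarrow T_\infty=T^U_\Omega(R+Z),\qquad Z\sim N(0,\Omega).$$

By Weyl's inequality, the $(s+1)$th largest eigenvalue of $\sqrt n\,\widehat\Theta$ is $O_p(1)$. Hence $\widehat s\le s$ with probability tending to one.

*Case $s<r$.* With probability tending to one, $\widehat\kappa\ge h_{d_s,\alpha}$. Theorem 2 and continuity of $H_{d_s}$ give $\mathbf P(T_\infty\ge h_{d_s,\alpha})\le\alpha$. The portmanteau theorem gives the required bound.

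*Case $s=r$.* Here $R=0$, so $T_\infty$ has a regular law. Since $\sqrt n\,\widehat\Theta=M_n+O_p(1)$ and the eigenvalue gap diverges, $\widehat U\widehat U'\xrightarrow{p}UU'$.

A regular law depends continuously on $(\Omega,UU')$. Its distribution function is continuous and strictly increasing on $(0,\infty)$, and it has mass at most $1/2$ at zero. Therefore $\kappa_\alpha(\widehat\Omega,\widehat U)\xrightarrow{p}\kappa_\alpha(\Omega,U)>0$.

By (6), both branches of (10) are at least $\kappa_\alpha(\widehat\Omega,\widehat U)$. The limiting rejection probability is thus at most $\alpha$, which proves (11).

Finally, at a fixed $\Theta$ of rank $r$, the condition $\tau_n/\sqrt n\to0$ gives $\widehat s=r$ with probability tending to one. The second case then shows that the rejection probability tends to $\alpha$. ∎

## S2 Proofs of Key Lemmas

For Lemmas 1–3, write $\nu(y)=y-\Pi(y)$. A point $x\in K$ equals $\Pi(y)$ if and only if

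$$\langle y-x,w-x\rangle\le0\qquad\text{for all }w\in K. \tag{15}$$

Consequently, for each vector $b$, the set

$$\{y:\nu(y)=b\}=b+\Big\{x\in K:\langle b,x\rangle=\sup_{w\in K}\langle b,w\rangle\Big\} \tag{16}$$

is closed and convex.

### S2.1 Proof of Lemma 1

Let $a\in A$ and $x=\Pi(a)\in K_0$. For every $w\in K$,

$$\|y-x\|^2-\|y-w\|^2=2\langle y-a,w-x\rangle+2\langle a-x,w-x\rangle-\|w-x\|^2.$$

The middle term is nonpositive by (15). The other two terms sum to at most $\|y-a\|^2$. Take $w=\Pi(y)$, use $\operatorname{dist}(y,K_0)\le\|y-x\|$, and minimize over $a$. ∎

### S2.2 Proof of Lemma 2

Suppose that $A\cap\partial\Delta=\emptyset$. The set $A\cap\Delta$ is nonempty and compact. Let $m$ be the maximum of $\|\nu\|$ on it. Among the maximizers, choose $y_*$ of largest norm. This point lies in the relative interior of $\Delta$.

*Step 1: there are points $y_j\to y_*$ in $\Delta$ with $\|\nu(y_j)\|>m$.* Otherwise, for a small nonzero $v\in L$, both points $y_\pm=y_*\pm v$ lie in $\Delta$ and satisfy $\|\nu(y_\pm)\|\le m$. Put $\bar x=\{\Pi(y_+)+\Pi(y_-)\}/2\in K$. Then

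$$m=\operatorname{dist}(y_*,K)\le\|y_*-\bar x\|=\tfrac12\|\nu(y_+)+\nu(y_-)\|\le m.$$

Equality holds throughout, so $\bar x=\Pi(y_*)\in K_0$ and $\|\nu(y_\pm)\|=m$. By (F1), both $y_+$ and $y_-$ lie in $A$. They are therefore maximizers, and one of them has larger norm than $y_*$. This contradicts the choice of $y_*$.

*Step 2: each $\Pi(y_j)$ is a convex combination of projections of boundary points.* Let

$$S_j=\{y\in\Delta:\nu(y)=\nu(y_j)\}.$$

By (16), this set is compact and convex. It is disjoint from $A$, because $\|\nu\|>m$ on it.

Take $y\in S_j$ in the relative interior of $\Delta$, and put $x=\Pi(y)\notin K_0$. Let $E$ be the subspace given by (F2). Since $\operatorname{codim}E\le k-1$ and $\dim L=k$, there is a nonzero $v\in E\cap L$. Scale it so that $x\pm v\in K$ and $y\pm v\in\Delta$.

By (15), $\langle\nu(y),v\rangle=0$. Then (16) gives $\nu(y\pm v)=\nu(y)$. Hence $y$ is not an extreme point of $S_j$.

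All extreme points of $S_j$ thus lie in $\partial\Delta$. By the theorems of Minkowski and Carathéodory, $y_j$ is a convex combination $\sum_{l=0}^kw_{jl}z_{jl}$ with $z_{jl}\in S_j\cap\partial\Delta$. Subtracting the common value of $\nu$ gives

$$\Pi(y_j)=\sum_{l=0}^kw_{jl}\,\Pi(z_{jl}).$$

*Step 3: passage to the limit.* Along a subsequence, $w_{jl}\to w_l$ and $z_{jl}\to z_l\in\partial\Delta$. By continuity of $\Pi$,

$$\sum_{l=0}^kw_l\,\Pi(z_l)=\Pi(y_*)\in K_0.$$

By (F1), $\Pi(z_l)\in K_0$ whenever $w_l>0$. Such a $z_l$ lies in $A\cap\partial\Delta$, a contradiction. ∎

### S2.3 Proof of Lemma 3

Choose a $k$-dimensional subspace $L$ containing the range of $C$. Write $W=C^{1/2}Z$, with $Z$ standard normal in $L$, and put

$$A'=\{z\in L:a+C^{1/2}z\in A\}.$$

This set contains zero, and it meets every sphere in $L$ centered at zero. If $C$ is invertible on $L$, this follows from Lemma 2. Otherwise $A'$ contains a line in the kernel of $C$. Since $C\preceq I$,

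$$\operatorname{dist}(a+W,A)\le\operatorname{dist}(Z,A').$$

Condition on $\|Z\|=\rho$. If $\rho^2\le t$, then $Z$ is within $\sqrt t$ of both $A'$ and any ray from the origin.

If $\rho^2>t$, choose $z\in A'$ with $\|z\|^2=\rho^2-t$, and put $e=z/\|z\|$. On the sphere of radius $\rho$,

$$\|Z-z\|^2\le t\iff\langle Z,e\rangle\ge\sqrt{\rho^2-t}\iff\operatorname{dist}^2(Z,\mathbb R_+e)\le t.$$

The conditional probability of the last event does not depend on the unit vector $e$. Integrating over $\rho$, we obtain, for any fixed unit vector $e_0\in L$,

$$\mathbf P\{\operatorname{dist}^2(Z,A')\le t\}\ge\mathbf P\{\operatorname{dist}^2(Z,\mathbb R_+e_0)\le t\}=1-H_k(t).\qquad∎$$

### S2.4 Proof of Lemma 4

For $X$ in a bounded set and large $n$, the block $\Lambda_n+V_n'XV_n$ is positive definite. Its Schur complement in $M_n+X$ is

$$S_n(X)=U_n'XU_n-U_n'XV_n(\Lambda_n+V_n'XV_n)^{-1}V_n'XU_n,$$

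where the second term is absent if $s=0$. Thus $M_n+X\in\mathcal K$ exactly when $S_n(X)\succeq0$. It lies in $\mathcal K_0$ exactly when, in addition, $\operatorname{rank}S_n(X)\le r-s$.

We have $S_n(X)\to U'XU$ uniformly on bounded sets. So limit points of bounded sequences in $\mathcal K-M_n$ lie in $\mathcal K(U)$, and those in $\mathcal K_0-M_n$ lie in $\mathcal K_0(U)$.

Conversely, take $X$ in either limit set, and define

$$X_n=X+U_n\{U'XU-S_n(X)\}U_n'.$$

Then $X_n\to X$ and $S_n(X_n)=U'XU$. Hence $M_n+X_n$ lies in the corresponding set $\mathcal K$ or $\mathcal K_0$.

Both translated sets contain zero, so their points nearest to $y_n$ stay bounded. The two inclusions therefore show that each distance in (3) converges to its counterpart for the sets (5). ∎
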